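\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,times,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\FF{\mathcal F}
\def\LL{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Discontinuous steady solutions of the porous media equation]{On discontinuous steady solutions of the super-critical porous media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every super-critical order of fractional diffusion, we construct a bounded steady solution of the two-dimensional incompressible porous media equation, with a smooth source, which is smooth except at one point and discontinuous at that point. The solution satisfies all local energy identities and its velocity is H\"older continuous. Hence the Caffarelli--Vasseur theorem has no counterpart for this nonlinear equation anywhere below the critical order. The flow that sustains the discontinuity is generated by the diffusion itself.
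\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuity of solutions to a drift-diffusion equation whose divergence-free drift is determined by the solution. We prove that continuity fails for every super-critical power of the Laplacian, and that it fails already for steady solutions in the plane.

The model is the incompressible porous media equation with fractional diffusion \cite{CCGO},
\begin{align}
&\partial_t\theta+u\cdot\nabla\theta+\Lambda^\gamma\theta=f, \label{ipm}\\
&u=-\nabla P-\theta e_2,\qquad \nabla\cdot u=0, \label{darcy}
\end{align}
where $\Lambda^\gamma=(-\Delta)^{\gamma/2}$ and $f$ is a given smooth source. We write points as $y=(x,z)$, with $z$ the vertical coordinate, and $r=|y|$. As in the surface quasi-geostrophic (SQG) equation, $u$ is obtained from $\theta$ by a singular integral of order zero. The scaling $\theta\mapsto\lambda^{\gamma-1}\theta(\lambda^\gamma t,\lambda y)$ leaves the $\dot C^{1-\gamma}$ norm invariant, while the maximum principle controls only $L^\infty$. The equation is therefore critical for $\gamma=1$ and super-critical for $\gamma<1$.

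At the critical order, Caffarelli and Vasseur \cite{CV} showed that the level set energy inequalities force H\"older continuity; see \cite{KNV} for another approach to regularity, and \cite{CCGO} for the application to \eqref{ipm}--\eqref{darcy}. For $\gamma<1$, H\"older continuity holds provided that $u\in C^{1-\gamma}$ \cite{CW}, and unforced equations of this type have solutions which become regular after a finite time \cite{Si,Ki,MX}.

Silvestre, Vicol, and Zlato\v s \cite{SVZ} proved that the exponent $1-\gamma$ is sharp for the \emph{linear} equation: for any smaller H\"older exponent there is a steady divergence-free drift in the plane which destroys continuity. Related linear examples are in \cite{SSSZ,Wu,AD}. In all of them the drift is chosen freely. This leaves the question that motivated \cite{SVZ}: can a physical law relating $u$ to $\theta$, together with incompressibility, restore regularity in the super-critical range?

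Several kinds of irregular solutions of the nonlinear equation are known. Convex integration produces wild weak solutions of the inviscid equation \cite{CFG,Sh,IV}, and steady solutions of \eqref{ipm}--\eqref{darcy} in $L^p$, $p<2$, which lie outside the energy class \cite{Gi}. Without diffusion, blow-up of the gradient from smooth data was obtained with a source in \cite{CMZ,ABC} and without one in \cite{Dai,Zh}. Homogeneous steady states of related inviscid models were found in \cite{AGJ,AGSJ}. We know of no earlier steady solution of \eqref{ipm}--\eqref{darcy} with a smooth source which satisfies the energy inequalities and is discontinuous. Our main result gives one for each $\gamma<1$.

\begin{theorem}[\bf A discontinuous steady state]\label{t:main}
Let $\gamma\in(0,1)$, $b=(1-\gamma)/2$, and $R>0$. There exist a source $f\in\bigcap_kH^k(\RR^2)$, vanishing to infinite order at the origin, and a steady solution $(\theta,u)$ of \eqref{ipm}--\eqref{darcy} with the following properties.
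\begin{enumerate}
\item $\theta$ and $u$ are bounded, supported in $B_R$, and smooth in $\RR^2\setminus\{0\}$.
\item $u\in C^b(\RR^2)$, and $\theta\in W^{1,p}(\RR^2)$ for $1\le p<(1+3\gamma)/(1+\gamma)$.
\item $\theta$ is discontinuous at the origin. More precisely, there is $a>0$ such that, as $z\to0$,
\[
\theta(0,z)=\sgn z+O(|z|^b),\qquad u_2(0,z)=-(a+o(1))\,|z|^b\sgn z .
\]
\end{enumerate}
\end{theorem}

Thus the fluid falls into the origin from above and rises into it from below, at a H\"older rate. This is the geometry of the drifts in \cite{SVZ}, now produced by Darcy's law. The solution is regular enough for the chain rule to hold, which gives the following.

\begin{corollary}[\bf No instant or eventual regularization]\label{c:main}
Let $\gamma\in(0,1)$. On $\RR^2$, and on $\TT^d$ for each $d\ge2$, there are a smooth time-independent source and a bounded global weak solution of \eqref{ipm}--\eqref{darcy} which satisfies
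\[
\partial_t\Phi(\theta)+\nabla\cdot\big(u\,\Phi(\theta)\big)+\Phi'(\theta)\Lambda^\gamma\theta=\Phi'(\theta)f
\]
in distributions for all $\Phi\in C^1(\RR)$, and is discontinuous at every time.
\end{corollary}

In particular, the solution has bounded velocity and obeys all the level set energy inequalities used in \cite{CV}. These do not imply continuity for any $\gamma<1$, even if one keeps the exact nonlinear structure of the equation.

We stress what is not proved. Theorem~\ref{t:main} is not a blow-up result: we do not show that a smooth solution can reach this state. The source is flat at the singular point, but we do not remove it. Finally, the construction does not apply to SQG, where a jump of $\theta$ creates an unbounded tangential velocity.

Besides \cite{SVZ}, the proof draws on several known ideas. Finding a smooth profile by shooting between two consecutive resonances is in the spirit of \cite{MRRS}. Removing errors alternately in two asymptotic regions is the method of matched expansions \cite{Il}, which we carry out in conormal spaces as in \cite{Me}. The Mellin transform is used as in \cite{Ko}, and the substitution in the proof of Lemma~\ref{l:high} is a form of Alinhac's good unknown \cite{Al}.

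Section~\ref{s:idea} describes the mechanism informally. Section~\ref{s:profile} constructs the leading order profile. Sections~\ref{s:layer} and~\ref{s:outer} solve the linearized equation near and away from the line $z=0$, respectively. Theorem~\ref{t:main} and Corollary~\ref{c:main} are proved in Section~\ref{s:proof}.

\section{A drift generated by the diffusion}\label{s:idea}

Write $u=(\Psi_z,-\Psi_x)$ and $\{\Psi,v\}=\Psi_zv_x-\Psi_xv_z$. The steady equations become
\begin{equation}\label{steady}
\{\Psi,\theta\}+\Lambda^\gamma\theta=f,\qquad \Delta\Psi=\theta_x .
\end{equation}
Throughout the paper, densities and sources are even in $x$ and odd in $z$, while stream functions are odd in both variables. All our constructions preserve these symmetries.

Start from the flat interface $\theta=\sgn z$, with the heavy fluid on top. It creates no velocity. However,
\[
\Lambda^\gamma\sgn z=c_\gamma|z|^{-\gamma}\sgn z,\qquad c_\gamma>0,
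\]
so every particle in the upper half-plane loses density. If the flow descends along the vertical axis and leaves along the interface, then the particles far from the axis have lost the most. The fluid on the axis is therefore the heaviest, and it sinks, which reinforces the flow. Setting $\theta=\sgn z+\eta$ and neglecting $\Lambda^\gamma\eta$, we arrive at the \emph{outer problem}
\begin{equation}\label{outer}
\{\Psi,\eta\}=-c_\gamma z^{-\gamma},\qquad \Delta\Psi=\eta_x\quad\text{for }z>0,\qquad \Psi=0\quad\text{for }z=0 .
\end{equation}
If $\eta$ and $u$ are homogeneous of degree $b$, then $2b-1=-\gamma$. Since $0<b<1-\gamma$, the resulting drift is super-critical. As in \cite{SVZ}, particles reach the origin so quickly that the diffusion removes only a small part of their density on the way.

The approximation fails close to the interface, where diffusion smooths out the jump. The thickness $\ell$ of this layer is determined by $\ell^{-\gamma}=r^{b-1}$, that is,
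\[
\ell=r^{1+\eps},\qquad \eps=b/\gamma .
\]
The layer creates a velocity of size $\ell/r=r^\eps$, which is much smaller than $r^b$ because $\gamma<1$. To leading order it is therefore passive, and obeys a linear equation.

This picture leaves an unbounded error in \eqref{steady}. We will remove it to infinite order by alternately solving the linear equation in the layer and the linearization of \eqref{outer}. The latter is the delicate part. The stratification is unstable, and $\eta_z$ is of size $z^{-1-\gamma}$ near the interface, so the coupling between density and velocity is not a perturbation.

\section{A homogeneous solution of the outer problem}\label{s:profile}

Let $s=x/z$, $\Psi=z^{1+b}H(s)$, and $\eta=z^bG(s)$. With a parameter $Q$ in place of $c_\gamma$, the equations \eqref{outer} read
\begin{align}
(1+s^2)H''-2bsH'+b(1+b)H&=G', \label{P1}\\
(1+b)HG'-bH'G&=-Q. \label{P2}
\end{align}

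\begin{proposition}[\bf The profile]\label{p:profile}
For some $Q\in(2+b,4+3b)$, the system \eqref{P1}--\eqref{P2} has a smooth solution on $\RR$ with $H$ odd, $G$ even, $H'(0)=1$, and $H>0$ on $(0,\infty)$. As $s\to\infty$, the quotient $H/s^b$ has a finite positive limit, and $H^{(j)}=O(s^{b-j})$, $G^{(j)}=O(s^{1-b-j})$ for all $j\ge0$.
\end{proposition}

We use the Briot--Bouquet theorem (see e.g.\ \cite[Chapter 4]{IKSY}). Suppose that $\mathcal G$ is holomorphic near $(0,X_0)$, that $\mathcal G(0,X_0)=0$, and that no eigenvalue of $\partial_X\mathcal G(0,X_0)$ is a positive integer. Then $tX_t=\mathcal G(t,X)$ has a unique holomorphic solution with $X(0)=X_0$. The proof by majorants also gives continuous dependence on parameters.

For $t=s^2$ and $X=(X^1,X^2,X^3)=(H/s,H',G)$, our system is
\begin{gather*}
2tX^1_t=X^2-X^1,\qquad 2tX^3_t=\frac{bX^2X^3-Q}{(1+b)X^1},\\
2t(1+t)X^2_t=2tX^3_t+bt\big(2X^2-(1+b)X^1\big).
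\end{gather*}
At $X_0=(1,1,Q/b)$ the eigenvalues are $-\frac12$, $0$, and $\lambda_Q=\frac{Q+b}{2(1+b)}$. The interval $I=(2+b,4+3b)$ corresponds to $\lambda_Q\in(1,2)$. So for $Q\in I$ there is a local solution
\[
H=s+h_3s^3+h_5s^5+\cdots,\qquad G=Q/b+g_2s^2+g_4s^4+\cdots,
\]
which we continue to the right as long as it exists and $H>0$. Comparing coefficients gives
\begin{align*}
6h_3-b(1-b)&=2g_2, & (2+b)g_2&=3Qh_3,\\
20h_5+(2-b)(3-b)h_3&=4g_4, & (4+3b)g_4+(2-b)h_3g_2&=5Qh_5,
\end{align*}
and hence
\begin{equation}\label{coef}
h_3=-\frac{b(1-b)(2+b)}{6(Q-2-b)},\qquad
h_5=-\frac{(2-b)\,h_3\,\big(g_2+\frac14(4+3b)(3-b)\big)}{5(4+3b-Q)} .
\end{equation}
At $Q=4+3b$ we have $g_2+\frac14(4+3b)(3-b)=\frac14(4+3b)\big(3-b-\frac{b(1-b)}{1+b}\big)>0$. Thus $h_3\to-\infty$ at the left end of $I$, and $h_5\to+\infty$ at the right end.

The function $Y(s)=\im(s+i)^{1+b}$ solves \eqref{P1} with zero right-hand side. On $[0,\infty)$ it satisfies $Y>0$, $Y'>0$, and $Y''<0$, and $Y\sim(1+b)s^b$ at infinity. The Wronskian
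\[
W=(1+s^2)^{-b}(H'Y-HY')
\]
satisfies $W(0)>0$ and
\begin{equation}\label{W}
W'=\varpi G',\quad\text{where }\varpi=(1+s^2)^{-1-b}\,Y,\qquad\qquad (H/Y)'=(1+s^2)^bY^{-2}\,W .
\end{equation}

\begin{lemma}[\bf Bounds while $W\ge0$]\label{l:W}
Suppose that $W\ge0$ on $[0,S)$. If $S<\infty$, the solution continues past $S$. Moreover,
\begin{equation}\label{Wosc}
|W(s)-W(s')|\le C(s')^{-1-b}\qquad\text{for }s_1\le s'\le s<S,
\end{equation}
where $s_1>0$ is small, and $s_1$ and $C$ are locally uniform in $Q$.
\end{lemma}

\begin{proof}
Since $H/Y$ is non-decreasing, $H\ge cs^b$ for $s\ge s_1$. With $q=b/(1+b)$, equation \eqref{P2} says that $(GH^{-q})'=-\frac Q{1+b}H^{-1-q}$. Therefore
\begin{equation}\label{Gbound}
|G|\le CH^qs^{1-b-bq}\qquad\text{for }s\ge s_1 .
\end{equation}
Let $M(s)=1+\max_{[0,s]}W$. By \eqref{W} we have $H\le CMs^{1+b}$, and so $|G|\le CM^qs$. Also $\varpi=O(s^{-2-b})$ and $\varpi'=O(s^{-3-b})$. Integrating $W'=\varpi G'$ by parts gives \eqref{Wosc} with an extra factor $M(s)^q$. As $q<1$, it follows that $M$ is bounded, and this proves \eqref{Wosc}. Finally, $H$, $1/H$, $H'$, and $G$ stay bounded on bounded subintervals of $[s_1,S)$.
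\end{proof}

Let $\mathcal A$ be the set of $Q\in I$ for which $W$ takes a negative value. Let $\mathcal B$ be the set of $Q\in I$ for which the solution is global and $\inf W>0$. These sets are disjoint. The first is open by continuous dependence, and the second by continuous dependence and \eqref{Wosc}.

\begin{lemma}[\bf Behavior near the resonances]\label{l:res}
The points of $I$ close to $2+b$ belong to $\mathcal A$, and those close to $4+3b$ belong to $\mathcal B$.
\end{lemma}

\begin{proof}
Let $\lambda_Q\to j\in\{1,2\}$, and put $\nu=|\lambda_Q-j|^{1/j}$ and $t=\nu\tau$. Write
\[
X=\sum_{i\le j}\nu^iX_i\tau^i+\tau^{j+1}Z(\tau),
\]
where $X_i$ are the Taylor coefficients of $X$. By \eqref{coef}, $\nu^jX_j$ has a non-zero limit, and $\nu X_1\to0$ if $j=2$. The function $Z$ solves a Briot--Bouquet system whose eigenvalues are the previous ones minus $j+1$, and whose coefficients are continuous up to $\nu=0$. These eigenvalues are negative, so $Z$ converges near $\tau=0$.

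It follows that $\nu^{-1/2}H(\nu^{1/2}s)$ and $G(\nu^{1/2}s)$ converge, with their derivatives, to a solution $(\tilde H,\tilde G)$ of \eqref{P2} and $\tilde H''=\tilde G'$. The convergence holds near $s=0$, and hence on every compact interval of existence of the limit on which $\tilde H$ does not vanish again. We have $\tilde G=\tilde H'-1+Q/b$, and therefore
\begin{equation}\label{limit}
(1+b)\tilde H\tilde H''=(\tilde H'-1)(b\tilde H'+Q),\qquad \tilde H=s+cs^{2j+1}+\cdots,
\end{equation}
with $c<0$ if $j=1$, and $c>0$ if $j=2$.

Let $j=1$. Then $\tilde H'$ decreases. While it is positive and $s$ is not small, $\dd(\tilde H')^2/\dd\log\tilde H\le-c'<0$. So $\tilde H$ stays bounded, and then $\tilde H''\le-c''<0$. Thus $\tilde H'$ becomes negative while $\tilde H>0$. For small $\nu$ there is then a point with $H>0$ and $H'<0$, and at this point $W<0$.

Let $j=2$. Then \eqref{limit} shows that $\tilde H'$ increases without bound, and so does $\tilde G$. Given $K$, for small $\nu$ there is therefore $s_0$ such that $W>0$ on $[0,s_0]$ and $W(s_0),G(s_0)\ge K$. Wherever $W\ge K$ and $G\ge K$ we have $H'\ge(1+s^2)^bW/Y\ge c_0K$, with $c_0>0$ depending only on $b$. If $K$ is large, then $bH'G>Q$ there, so that $G'>0$ and $W'>0$. Hence $W\ge K$ and $G\ge K$ for all $s\ge s_0$, and $Q\in\mathcal B$ by Lemma~\ref{l:W}.
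\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:profile}]
Since $I$ is connected, there is $Q\in I\setminus(\mathcal A\cup\mathcal B)$. For this $Q$ the solution is global, $W\ge0$, and $\inf W=0$.

Suppose that $W(s_0)=0$ for some $s_0$. Then $W'(s_0)=0$, so $G'(s_0)=0$. At $s_0$ the vector $(H,H',H'')$ is then a positive multiple of $(Y,Y',Y'')$, so $H'>0$ and $H''<0$. By \eqref{P2}, $G(s_0)>0$. Differentiating \eqref{P2} gives $(1+b)HG''=bH''G<0$ at $s_0$. Hence $W''(s_0)<0$, which contradicts $W\ge0$.

So $W>0$, and \eqref{Wosc} gives $W=O(s^{-1-b})$. By \eqref{W}, $H/Y$ increases to a finite limit and $H'=O(s^{b-1})$. By \eqref{Gbound}, $G=O(s^{1-b})$. The bounds on the other derivatives follow inductively from \eqref{P2} and \eqref{P1}.
\end{proof}

We fix this $Q$, put $a=(c_\gamma/Q)^{1/2}$, and define
\[
\bar\Psi=az^{1+b}H(x/z),\qquad\bar\eta=az^bG(x/z)\qquad\text{for }z>0,
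\]
extended as odd functions of $z$. This pair solves \eqref{outer}. Its velocity on the interface is
\[
U(x):=\lim_{z\to0}\bar\Psi(x,z)/z=A|x|^b\sgn x,\qquad A>0 .
\]

\section{Functions with a thin layer}\label{s:layer}

From now on we work in punctured neighborhoods of the origin, which may shrink from one statement to the next. We write $C^\infty$ for the functions which are smooth in a full neighborhood. Before applying $\Lambda^\gamma$ we multiply by a radial cutoff, and the choice of cutoff affects the result only by an element of $C^\infty$. Fix $\sigma$ with
\[
0<\sigma<\min\{\gamma,\ 1-\gamma,\ \gamma/\eps\}.
\]

Let $\omega=(z^2+\ell^2)^{1/2}$, where $\ell=r^{1+\eps}$. We say that $v\in S^{m,n}$ if $v$ is smooth for $r>0$ and
\[
|\partial_x^i\partial_z^jv|\le C_{ij}\,r^{m-i}\,\omega^{-j}\,(\omega/r)^n\qquad\text{for all }i,j\ge0 .
\]
The class $\dot S^{m,n}$ is defined in the same way on $\{z\ne0\}$, with $|z|$ in place of $\omega$. By Proposition~\ref{p:profile},
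\[
\bar\Psi\in\dot S^{b+1,1},\qquad\bar\eta\in\dot S^{b,-\gamma}.
\]
We call $\{|z|\le2\ell\}$ the \emph{layer}. Let $\chi$ be a smooth even function of $z/\ell$ which vanishes for $|z|\le\ell$ and equals $1$ outside the layer. The following rules are immediate from $r^\eps\le\omega/r\le\sqrt2$.
\begin{enumerate}
\item[(a)] $S^{m,n}\subset S^{m',n'}$ if $m\ge m'$ and $m+\eps n\ge m'+\eps n'$.
\item[(b)] $\{S^{m,n},S^{m',n'}\}\subset S^{m+m'-2,\,n+n'-1}$.
\item[(c)] $\chi\dot S^{m,n}\subset S^{m,n}$, and $S^{m,n}\subset\dot S^{m,n}$ if $n\le0$. Outside the layer, both classes give the same bounds.
\item[(d)] If $v\in S^{m,n}$ obeys the bounds of $S^{m+\eps\tau,n-\tau}$ outside the layer, then $v\in S^{m+\eps\tau,n-\tau}$.
\end{enumerate}
Note that $m+\eps n$ is the order of $v$ in the layer, and that $S^{b,-\gamma}$ consists of bounded functions. We write $|D_z|^\gamma$ for the fractional Laplacian in the variable $z$ alone.

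\begin{lemma}[\bf Effect of the diffusion]\label{l:diss}
Let $m\ge0$, $m-\gamma\notin\ZZ$, and $-1<n\le0$. If $v\in S^{m,n}$, there is a polynomial $\Pi$ with $\Lambda^\gamma v-\Pi\in S^{m-\gamma,n-\gamma}$. The same holds for the classes $\dot S$. If $n<0$ and $v\in S^{m,n}$ is supported in the cone $\{|z|\le|x|\}$, then $\Lambda^\gamma v-\Pi-|D_z|^\gamma v$ obeys the bounds of $S^{m-\gamma,n-\gamma+\sigma}$ in this cone.
\end{lemma}

\begin{proof}
Use a radial partition of unity to write $v=\sum v_k$, with $v_k$ supported where $R_k/2\le r\le2R_k$ and $R_k=2^{-k}$. Since $n>-1$, we have $\|v_k\|_{L^1}\le CR_k^{m+2}$. Hence
\[
|\nabla^j\Lambda^\gamma v_k|\le
\begin{cases}
CR_k^{m+2}\,r^{-2-\gamma-j}&\text{if }r\ge8R_k,\\
CR_k^{m-\gamma-j}&\text{if }r\le R_k/8 .
\end{cases}
\]
Let $\Pi_k$ consist of the terms of degree less than $m-\gamma$ in the Taylor series of $\Lambda^\gamma v_k$ at the origin, and let $\Pi=\sum\Pi_k$. Summing geometric series, we find that the $j$-th derivatives of
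\[
\sum_{R_k\ge8r}(\Lambda^\gamma v_k-\Pi_k),\qquad\sum_{R_k<8r}\Pi_k,\qquad\sum_{R_k\le r/8}\Lambda^\gamma v_k,
\]
taken term by term, are $O(r^{m-\gamma-j})$. In the last statement of the lemma, the pieces with $R_k\ge8r$ or $R_k\le r/8$ do not contribute to $|D_z|^\gamma v$.

There remain boundedly many pieces with $R_k\approx r$. After rescaling, each is a function $w$ supported in a fixed ball, with $|\partial_x^i\partial_z^jw|\le C(|z|+h)^{n-j}$. Here $h=r^\eps$, or $h=0$ in the case of $\dot S$. As $\partial_x$ commutes with the operators, it suffices to estimate $z$-derivatives at a point $(x_0,z_0)$. Let $d=|z_0|+h$, and split $w=w_1+w_2$ by a cutoff in $z$, with $w_1$ supported in $|z-z_0|\le d/2$ and $w_2$ in $|z-z_0|\ge d/4$. Since $|\nabla^jw_1|\le Cd^{n-j}$, we have $|\partial_z^j\Lambda^\gamma w_1|\le Cd^{n-\gamma-j}$. For $w_2$ we differentiate the kernel and obtain the bound
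\begin{equation}\label{far}
C\int_{|z-z_0|\ge d/4}|z-z_0|^{-1-\gamma-j}(|z|+h)^n\dd z\le Cd^{n-\gamma-j}.
\end{equation}

Finally, the kernel of $|D_z|^\gamma$ is the integral in $x$ of the kernel of $\Lambda^\gamma$. Integrating by parts in $x$ gives $(\Lambda^\gamma-|D_z|^\gamma)w=K*w_x$, where
\[
K(x,z)=c\,\sgn x\int_{|x|}^\infty(t^2+z^2)^{-1-\gamma/2}\dd t,\qquad\int_\RR|\partial_z^jK|\dd x\le C|z|^{-\gamma-j}.
\]
Now $w_1$ contributes $Cd^{n+1-\gamma-j}$. For $w_2$ we use $|z-z_0|^{-\gamma}\le C|z-z_0|^{-1-\gamma+\sigma}$ on its support, and get $Cd^{n-\gamma+\sigma-j}$ as in \eqref{far}.
\end{proof}

\begin{lemma}[\bf Darcy's law]\label{l:darcy}
Let $m>0$, $m\notin\NN$, and $-1<n\le0$. If $F\in S^{m-1,n}$ is odd in $x$ and $z$, then $\Delta\Psi=F$ for some stream function $\Psi\in S^{m+1,1}$.
\end{lemma}

\begin{proof}
Decompose $F=\sum F_k$ as above, and let $\Psi_k$ be the Newtonian potential of $F_k$. Since $F_k$ has mean zero and $\|F_k\|_{L^1}\le CR_k^{m+1}$, we have $|\nabla^j\Psi_k|\le CR_k^{m+1}\max\{r,R_k\}^{-j}$ unless $r\approx R_k$. Let $\Pi_k$ consist of the terms of degree less than $m+1$ in the Taylor series of $\Psi_k$. This polynomial is harmonic, and we set $\Psi=\sum(\Psi_k-\Pi_k)$. As before, all terms except the $\Psi_k$ with $R_k\approx r$ contribute $O(r^{m+1-j})$ to $\nabla^j\Psi$.

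For the remaining terms, rescale to $r=1$. The integral of $|y-y'|^{-1}|z'|^n$ over a fixed ball is bounded, so $\partial_x^i\Psi_k$ and $\partial_x^i\partial_z\Psi_k$ are bounded for all $i$. The equation $\partial_z^2\Psi_k=F_k-\partial_x^2\Psi_k$ then gives $|\partial_x^i\partial_z^j\Psi_k|\le C(|z|+h)^{1-j}$ for $j\ge1$. Thus $\Psi\in S^{m+1,0}$ and $\Psi_z\in S^{m,0}$. Since $\Psi$ is odd in $z$, it belongs to $S^{m+1,1}$.
\end{proof}

\begin{lemma}[\bf Smoothing across the interface]\label{l:smooth}
Let $m>0$, and suppose that $\eta\in\dot S^{m,-\gamma}$ and $\Psi\in\dot S^{m+1,1}$ satisfy $\Delta\Psi=\eta_x$ for $z\ne0$. Then there is $\Psi^\sharp\in S^{m+1,1}$ with $\Delta\Psi^\sharp=(\chi\eta)_x$, such that
\begin{enumerate}
\item $\Psi^\sharp-\Psi$ obeys the bounds of $S^{m+1+\eps\sigma,1}$ outside the layer;
\item $\Psi^\sharp-z\Psi_z(x,0)$ obeys the bounds of $S^{m+1,1+\sigma}$ in $\{|z|\le|x|\}$.
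\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Psi_{zz}=\eta_x-\Psi_{xx}\in\dot S^{m-1,-\gamma}$. Hence $\Psi=z\Psi_z(x,0)+\rho$ in the cone, where $\rho$ obeys the bounds of $\dot S^{m+1,2-\gamma}$. Let $\Psi_1=\Psi-(1-\chi)\rho$, which belongs to $S^{m+1,1}$. The function $(\chi\eta)_x-\Delta\Psi_1$ is in $S^{m-1,-\gamma}$ and is supported in the layer. By (d), it is in $S^{m-1+\eps\tau,-\gamma-\tau}$ for every $\tau$. Choose $\tau\in(\sigma,1-\gamma)$ with $m+\eps\tau\notin\NN$. By Lemma~\ref{l:darcy}, this function equals $\Delta\Psi_2$ for some $\Psi_2\in S^{m+1+\eps\sigma,1}$. Then $\Psi^\sharp=\Psi_1+\Psi_2$ has the required properties, by (a).
\end{proof}

\begin{lemma}[\bf The equation in the layer]\label{l:inner}
Let $m>0$, $-1<n<0$, and $F\in S^{m+b-1,n}$. There is $v\in S^{m,n}$, supported in $\{|z|\le|x|\}$, such that $\{zU,v\}+|D_z|^\gamma v-F$ obeys the bounds of $S^{m-\gamma,0}$ in $\{|z|\le|x|/4\}$.
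\end{lemma}

\begin{proof}
By symmetry we may assume $x>0$. Let $\zeta$ be a smooth even function of $z/x$ which equals $1$ for $|z|\le x/2$ and vanishes for $|z|\ge x$. Put $\kappa=1-b+b\gamma$, $t=x^\kappa/(A\kappa)$, and $\xi=zx^b$. In these variables
\[
\{zU,w\}+|D_z|^\gamma w=x^{b\gamma}\big(\partial_t+|D_\xi|^\gamma\big)w .
\]
Since $\kappa/\gamma=1+\eps+b$, the weight $\Omega=|\xi|+t^{1/\gamma}$ is comparable to $x^b(|z|+x^{1+\eps})$. So $g=x^{-b\gamma}\zeta F$ satisfies
\[
|(t\partial_t)^i\partial_\xi^jg|\le Ct^{\beta-1}\Omega^{n-j},\qquad\beta=\big(m-n(1+b)\big)/\kappa>0 .
\]
The kernel $P_\tau$ of $e^{-\tau|D_\xi|^\gamma}$ obeys $|(\tau\partial_\tau)^i\partial_\xi^jP_\tau|\le C\tau(|\xi|+\tau^{1/\gamma})^{-1-\gamma-j}$. Define
\[
w(t)=t\int_0^1P_{(1-\lambda)t}*g(\lambda t)\dd\lambda .
\]

We claim that the $j$-th derivative of the integrand at a point $\xi_0$ is at most $C(\lambda t)^{\beta-1}\Omega_0^{n-j}$, where $\Omega_0=\Omega(t,\xi_0)$. If $\lambda\le\frac12$ and $|\xi_0|\le t^{1/\gamma}$, put all derivatives on the kernel and use $|g(\lambda t,\xi)|\le C(\lambda t)^{\beta-1}|\xi|^n$. Otherwise $\Omega(\lambda t,\xi_0)\approx\Omega_0$, and we split $g$ at distance $c\,\Omega_0$ from $\xi_0$. In the near part we put the derivatives on $g$. The far part is estimated as in \eqref{far}, using $t\le\Omega_0^\gamma$. This proves the claim. Applying $t\partial_t$ produces terms of the same form.

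Hence $|(t\partial_t)^i\partial_\xi^jw|\le Ct^\beta\Omega^{n-j}$. In the original variables,
\[
|\partial_x^i\partial_z^jw|\le Cx^{m-n-i}(|z|+x^{1+\eps})^{n-j}\qquad\text{for all }z\in\RR .
\]
Let $v=\zeta w$. For $|z|\le x/4$ the error equals $-|D_z|^\gamma((1-\zeta)w)$, and its derivatives of order $j$ are $O(x^{m-\gamma-j})$.
\end{proof}

\section{The linearized outer problem}\label{s:outer}

\begin{proposition}[\bf Solvability away from the layer]\label{p:outer}
There is a countable set $\mathcal E\subset(0,\infty)$ with the following property. If $0<m<m'$, $m\notin\mathcal E$, and $F\in\dot S^{m'+b-1,-\gamma}$, then there are $\eta\in\dot S^{m,-\gamma}$ and $\Psi\in\dot S^{m+1,1}$ such that
\[
\{\bar\Psi,\eta\}+\{\Psi,\bar\eta\}=F,\qquad\Delta\Psi=\eta_x\qquad\text{for }z\ne0 .
\]
\end{proposition}

We use polar coordinates $x=r\sin\alpha$, $z=r\cos\alpha$, and let $\phi=\pi/2-\alpha$ be the angle to the interface. Primes now denote derivatives in $\alpha$. Write $\bar\Psi=r^{1+b}\bar h(\alpha)$ and $\bar\eta=r^b\bar g(\alpha)$. Then $\bar h>0$ on $(0,\pi/2)$, $\bar h'(0)=a$, and $b\bar g(0)=aQ$. As $\phi\to0$,
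\begin{equation}\label{floorcoef}
\bar h\sim A\phi,\qquad\bar h'\to-A,\qquad\bar h^{(j+2)}=O(\phi^{-\gamma-j}),\qquad\bar g^{(j)}=O(\phi^{-\gamma-j}).
\end{equation}

For a right-hand side $r^{\mu+b-1}F(\alpha)$, we seek $\Psi=r^{1+\mu}h(\alpha)$ and $\eta=r^\mu g(\alpha)$. The equations become
\begin{align}
(1+b)\bar hg'-\mu\bar h'g+(1+\mu)\bar g'h-b\bar gh'&=F, \label{O1}\\
h''+(1+\mu)^2h&=\mu g\sin\alpha+g'\cos\alpha . \label{O2}
\end{align}
With $w=h'-g\cos\alpha$, they are equivalent to
\begin{gather}
h'=w+g\cos\alpha,\qquad w'=-(1+\mu)^2h+(1+\mu)g\sin\alpha, \label{S12}\\
(1+b)\bar hg'-(\mu\bar h'+b\bar g\cos\alpha)g=b\bar gw-(1+\mu)\bar g'h+F . \label{S3}
\end{gather}
In the next three lemmas $F$ is a smooth even function on $(-\pi/2,\pi/2)$, and all the seminorms
\[
[F]_N=\max_{j\le N}\ \sup_{\alpha\ge0}\ \phi^{\gamma+j}|F^{(j)}|
\]
are finite. We write $m=\re\mu>0$, $k=|\im\mu|$, and $\lambda=(\mu+Q)/(1+b)$. Constants may depend on $m$.

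\begin{lemma}[\bf Solutions smooth on the axis]\label{l:axis}
Let $\lambda\notin\NN$ and $w_0\in\mathbb C$. The system \eqref{S12}--\eqref{S3} has exactly one smooth solution on $(-\pi/2,\pi/2)$ with $h(0)=0$ and $w(0)=w_0$. It depends holomorphically on $\mu$, and $h$ is odd and $g$ is even. Given $C_0>0$ and $N\ge\re\lambda+1$, for large $k$ and $|\alpha|\le C_0/k$ we have
\begin{equation}\label{axis}
\sum_{j\le N}k^{-j}|g^{(j)}|+|kh-w_0\sinh k\alpha|+|w-w_0\cosh k\alpha|\le C\big(k^{-1}|w_0|+[F]_N\big).
\end{equation}
\end{lemma}

\begin{proof}
Near $\alpha=0$, equation \eqref{S3} has the form
\[
\alpha g'-\lambda g=(\mu c_1+c_2)\alpha^2g+c_3w+(1+\mu)c_4\alpha h+c_5F,
\]
with smooth $c_i$ independent of $\mu$. Substitute $\alpha=L\tau$, $|\tau|\le1$, and take all norms in the variable $\tau$. The equation $\tau g_\tau-\lambda g=\Phi$ has a unique $C^N$ solution $g=T\Phi$, given by
\[
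g^{(j)}(0)=\frac{\Phi^{(j)}(0)}{j-\lambda}\quad(j<N),\qquad g^{(N)}(\tau)=\int_0^1t^{N-\lambda-1}\Phi^{(N)}(t\tau)\dd t .
\]
So $T$ is bounded on $C^N$, uniformly for large $k$. From $\lambda g=\tau g_\tau-\Phi$ we also get $\|T\Phi\|_{C^N}\le Ck^{-1}\|\Phi\|_{C^{N+1}}$. By \eqref{S12}, $\mathsf h=h/L$ and $w$ solve
\[
\mathsf h_\tau=w+g\cos(L\tau),\qquad w_\tau=-(1+\mu)^2L^2\mathsf h+(1+\mu)L\sin(L\tau)\,g .
\]

For fixed $\mu$ and small $L$, the right-hand side $\Phi$ therefore depends on $g$ with Lipschitz constant $O(L^2)$ in $C^N$. The contraction principle gives existence, uniqueness, and holomorphic dependence near $\alpha=0$. Smoothness and parity follow from uniqueness, and for $\alpha\ne0$ the system is regular.

Now let $L=C_0/k$. Then $(1+\mu)^2L^2=-C_0^2+O(k^{-1})$, and $\|(\mathsf h,w)\|_{C^{N+1}}\le C(|w_0|+\|g\|_{C^N})$. The two bounds for $T$ yield
\[
\|g\|_{C^N}\le Ck^{-1}\big(|w_0|+\|g\|_{C^N}\big)+C[F]_N .
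\]
For large $k$ this gives the estimate of $g$ in \eqref{axis}. The other two then follow from the equations for $\mathsf h$ and $w$.
\end{proof}

\begin{lemma}[\bf Behavior at the interface]\label{l:floor}
For the solutions in Lemma~\ref{l:axis}, the limit $h(\pi/2)$ exists and is holomorphic in $\mu$. If it vanishes, then
\begin{equation}\label{floor}
\phi^{-1}|h|+|w|+\phi^\gamma|g|\le K'\qquad\text{for small }\phi,
\end{equation}
with $K'$ locally uniform in $\mu$. Suppose in addition that $\phi^{-1/2}|h|+\phi^{1/2}|w|+\phi^{1/2+\gamma}|g|+[F]_0\le K$ for $\phi\le\phi_0$, where $\phi_0$ is small and fixed. Then one can take $K'=C(1+k)^CK$.
\end{lemma}

\begin{proof}
We regard the unknowns as functions of $\phi$. By \eqref{floorcoef}, $\bar g\cos\alpha/\bar h=O(\phi^{-\gamma})$ is integrable. So the solution of the homogeneous version of \eqref{S3} has modulus comparable to $\phi^{m/(1+b)}$, uniformly in $k$. For $\phi<\phi_1$ small, it follows that
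\begin{equation}\label{gint}
|g(\phi)|\le C|g(\phi_1)|+C\int_\phi^{\phi_1}t^{-1-\gamma}\big(|w|+(1+k)t^{-1}|h|+[F]_0\big)\dd t .
\end{equation}
Let $N_h$, $N_w$, $N_g$ be the suprema of $|h|$, $t^\gamma|w|$, $t^{1+\gamma}|g|$ over $[\phi,\phi_1]$. By \eqref{gint} and \eqref{S12}, for $\mu$ in a compact set,
\begin{gather*}
N_g\le C_1+CN_h+C\phi_1^{1-\gamma}N_w,\qquad N_w\le C_1+C(N_h+N_g),\\
N_h\le C_1+C\phi_1^{1-\gamma}(N_w+N_g).
\end{gather*}
Only $C_1$ depends on $\phi_1$, on the values at $\phi_1$, and on $F$. For small $\phi_1$ all three suprema are therefore bounded independently of $\phi$. Thus $h'=O(\phi^{-\gamma})$ locally uniformly in $\mu$, which proves the first statement.

Now let $h(\pi/2)=0$, and suppose that $h=O(\phi^\beta)$ and $w=O(\phi^{\beta-1})$ for some $\beta\in(0,1]$. Then \eqref{gint} gives $g=O(\phi^{\beta-1-\gamma})$. By \eqref{S12}, the bounds on $h$ and $w$ hold with $\beta$ replaced by any $\beta'\le1$ such that $\beta'<\beta+1-\gamma$. The constant grows by at most a fixed power of $1+k$. Starting from $\beta=1-\gamma$, or from $\beta=\frac12$, we reach $\beta=1$ in finitely many steps.
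\end{proof}

The next lemma is the main estimate. Its proof uses that the largest coupling term near the interface is skew-symmetric.

\begin{lemma}[\bf Control of high frequencies]\label{l:high}
Fix $m>0$ and $N\ge\re\lambda+1$. For large $k$, every solution in Lemma~\ref{l:axis} with $h(\pi/2)=0$ satisfies
\[
\phi^{-1}|h|+|w|+\phi^\gamma|g|\le Ck^C[F]_N\qquad\text{on }[0,\pi/2).
\]
\end{lemma}

\begin{proof}
Let $^*$ denote complex conjugation, and put
\[
e=|h'|^2+k^2|h|^2,\qquad J=\re(wh^*),\qquad\alpha_1=\pi/2-\phi_0,
\]
where $\phi_0$ is small.

\emph{Step 1: near the interface.} In this step the constants do not depend on $\phi_0$, norms are taken in $L^2(\alpha_1,\pi/2)$, and $E=\int_{\alpha_1}^{\pi/2}e$. By \eqref{floor}, $E$ is finite and the integrations by parts below are justified. We have $|h|\le\phi^{1/2}E^{1/2}$, and $\|h/\phi\|\le2E^{1/2}$ by Hardy's inequality.

Let $\tilde g=g-\beta h$, where $\beta=(1+\mu)\bar g'/(\mu\bar h')$. Then $\beta=O(\phi^{-1-\gamma})$ and $\beta'=O(\phi^{-2-\gamma})$, uniformly for large $k$. The term of size $k$ in \eqref{O1} which involves $h$ cancels, and we get
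\[
(1+b)\bar h\tilde g'-\mu\bar h'\tilde g=b\bar gh'-(1+b)\bar h(\beta h)'+F=O(\phi^{-\gamma})\big(|h'|+|h|/\phi+[F]_0\big).
\]
Integrating as in \eqref{gint} and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{gfloor}
|g|\le C|g(\alpha_1)|+C\phi^{-1/2-\gamma}\big(E^{1/2}+[F]_0\big)\qquad\text{on }[\alpha_1,\pi/2).
\end{equation}
In particular, $\|\phi g\|\le C\phi_0^{1-\gamma}\big(|g(\alpha_1)|+E^{1/2}+[F]_0\big)$.

Next, use \eqref{O1} to eliminate $\mu g$ from \eqref{O2}. This gives
\[
h''+(1+\mu)^2h=a_1g'+a_2h'+(1+\mu)a_3h+a_4F,
\]
where the $a_i$ are \emph{real} and
\[
a_1=O(\phi),\qquad a_1',\,a_4=O(1),\qquad a_2=O(\phi^{-\gamma}),\qquad a_3=O(\phi^{-1-\gamma}).
\]
Multiply by $h^*$, take real parts, and integrate over $(\alpha_1,\pi/2)$. The factor $1+\mu$ in front of $a_3$ becomes $1+m$. By Hardy's inequality, the terms with $a_2$ and $a_3$ are then at most $C\phi_0^{1-\gamma}E$. The term with $a_4$ is at most $C[F]_0E^{1/2}$. After an integration by parts, the term with $a_1$ is at most $C(\|\phi g\|+\phi_0|g(\alpha_1)|)E^{1/2}$.

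On the left we use $\re(1+\mu)^2=(1+m)^2-k^2$. The boundary term $\re(h'h^*)(\alpha_1)$ differs from $J(\alpha_1)$ by at most $\phi_0|g(\alpha_1)|E^{1/2}$. Fixing $\phi_0$ small, we conclude that for large $k$
\begin{equation}\label{en1}
\tfrac12E+J(\alpha_1)\le\tfrac12|g(\alpha_1)|^2+C[F]_0^2 .
\end{equation}

\emph{Step 2: away from the interface.} On $(0,\alpha_1]$, equations \eqref{S12} and \eqref{O1} give, for large $k$,
\[
J'\ge\tfrac34e-C|g|^2,\qquad(\alpha|g|^2)'\le\tfrac14e+C|g|^2+[F]_0^2,\qquad|J|\le k^{-1}(e+|g|^2).
\]
In the second inequality we used that $\alpha/\bar h$ is bounded, and that only the real part of $\mu$ multiplies $|g|^2$. Let $\Theta=J-\alpha|g|^2$. Choose $M$ large, and put $C_0=4M$ and $\alpha_0=C_0/k$. Then
\[
\Theta'-\frac M\alpha\Theta\ge\tfrac14\big(e+|g|^2\big)-[F]_0^2\qquad\text{on }[\alpha_0,\alpha_1].
\]
By \eqref{axis}, $\Theta(\alpha_0)\ge ck^{-1}|w_0|^2-C[F]_N^2$ for large $k$. The integrating factor $(\alpha_1/\alpha)^M$ lies between $1$ and $Ck^M$, and $\alpha_1>1$. Hence
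\begin{equation}\label{en2}
J(\alpha_1)\ge|g(\alpha_1)|^2+ck^{-1}|w_0|^2+\tfrac14\int_{\alpha_0}^{\alpha_1}\big(e+|g|^2\big)-Ck^M[F]_N^2 .
\end{equation}

\emph{Step 3: conclusion.} Together, \eqref{en1} and \eqref{en2} bound $|w_0|^2$, $|g(\alpha_1)|^2$, $E$, and $\int_{\alpha_0}^{\alpha_1}(e+|g|^2)$ by $Ck^{M+1}[F]_N^2$. The claim on $[0,\alpha_0]$ now follows from \eqref{axis}. On $[\alpha_0,\alpha_1]$ it follows from the integral bound and \eqref{S12}--\eqref{S3}, whose coefficients are $O(k^2)$ there. On $[\alpha_1,\pi/2)$, the bounds \eqref{gfloor} and $|h|\le\phi^{1/2}E^{1/2}$, together with \eqref{S12}, give the hypothesis in the last part of Lemma~\ref{l:floor} with $K=Ck^C[F]_N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:outer}]
Let $D(\mu)=h(\pi/2)$ for the solution with $F=0$ and $w_0=1$. This function is holomorphic on the connected set $\{\re\mu>0,\ \lambda\notin\NN\}$. By Lemma~\ref{l:high}, it does not vanish identically. Let $\mathcal E$ consist of the real parts of its zeros and of those $m$ for which $(m+Q)/(1+b)\in\NN$.

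Fix $m\notin\mathcal E$ and let $\re\mu=m$. For each $F(\alpha)$ there is exactly one $w_0$ for which $h(\pi/2)=0$. For every $j$, the corresponding solution satisfies
\begin{equation}\label{poly}
\phi^{j-1}|h^{(j)}|+\phi^{\gamma+j}|g^{(j)}|\le C_j(1+k)^{C_j}[F]_{N_j}\qquad\text{on }[0,\pi/2).
\end{equation}
For $k$ in a bounded set, this follows from Lemmas~\ref{l:axis} and~\ref{l:floor} by differentiating \eqref{S12}--\eqref{S3}. For large $k$, we use Lemma~\ref{l:high}, then \eqref{axis} for $\alpha\le C_0/k$, and the differentiated system for $\alpha\ge C_0/k$.

Now multiply the given $F\in\dot S^{m'+b-1,-\gamma}$ by a radial cutoff, and let
\[
F_\mu(\alpha)=\int_0^\infty r^{-b-\mu}F(r,\alpha)\dd r .
\]
The integral converges because $m<m'$. The class $\dot S^{m'+b-1,-\gamma}$ is preserved by $r\partial_r$, so each $[F_\mu]_N$ decays faster than any power of $k$. Let $(h_\mu,g_\mu)$ be the solution for $F_\mu$, and for $z>0$ set
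\[
\Psi=\frac1{2\pi}\re\int_\RR r^{1+m+it}h_{m+it}\dd t,\qquad\eta=\frac1{2\pi}\re\int_\RR r^{m+it}g_{m+it}\dd t .
\]
By Mellin inversion these functions solve the equations. By \eqref{poly}, their odd extensions in $z$ belong to the stated classes.
\end{proof}

\section{Construction of the steady solution}\label{s:proof}

Set
\[
n=-\gamma-\sigma,\qquad\delta=\eps\sigma/4,\qquad m_0=b+4\delta,\qquad\FF^m=S^{m+b-1,\,n}.
\]
We write $\mathcal R(\theta,\Psi)=\{\Psi,\theta\}+\Lambda^\gamma\theta$ for the left-hand side of the first equation in \eqref{steady}.

\subsection{The first approximation}
Let $\theta_0=\chi\,(\sgn z+\bar\eta)$. Then $\theta_0\in S^{0,0}$. The derivatives of $\chi\sgn z$ are supported in the layer, so (d) gives $\partial_x\theta_0\in S^{b-1,-\gamma}$ and $\partial_z\theta_0\in S^{b-1,-\gamma-1}$. Consequently,
\begin{equation}\label{br0}
\{S^{m+1,1},\theta_0\}\subset S^{m+b-1,-\gamma}.
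\end{equation}

By (d), we also have $\partial_x(\chi\sgn z)\in S^{b+\eps\tau-1,-\gamma-\tau}$ for all $\tau$. Taking $\tau\in(\sigma,1-\gamma)$ with $b+\eps\tau\notin\NN$, Lemma~\ref{l:darcy} shows that this function is the Laplacian of an element of $S^{m_0+1,1}$. We add that element to the function $\bar\Psi^\sharp$ given by Lemma~\ref{l:smooth}, and obtain $\Psi_0\in S^{b+1,1}$ with $\Delta\Psi_0=\partial_x\theta_0$. Moreover,
\begin{align}
&\Psi_0-\bar\Psi\ \text{ obeys the bounds of }S^{m_0+1,1}\text{ outside the layer}, \label{psi1}\\
&\Psi_0-zU\ \text{ obeys the bounds of }S^{b+1,1+\sigma}\text{ in }\{|z|\le|x|\}. \label{psi2}
\end{align}

\begin{lemma}[\bf The first error]\label{l:first}
We have $\mathcal R(\theta_0,\Psi_0)\in\FF^{m_0}$.
\end{lemma}

\begin{proof}
Note that $\FF^{m_0}=S^{\eps\sigma-\gamma,-\gamma-\sigma}$, and that this class contains $C^\infty$. By \eqref{br0} and Lemma~\ref{l:diss}, $\mathcal R(\theta_0,\Psi_0)\in S^{-\gamma,-\gamma}$. By (d), it suffices to check the claim outside the layer. There, since $(\bar\Psi,\bar\eta)$ solves \eqref{outer},
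\[
\mathcal R(\theta_0,\Psi_0)=\{\Psi_0-\bar\Psi,\bar\eta\}+\Lambda^\gamma(\theta_0-\sgn z)\qquad\text{modulo }C^\infty .
\]
The first term is controlled by \eqref{psi1}. For the second we use Lemma~\ref{l:diss} and $\theta_0-\sgn z\in\dot S^{\eps\sigma,-\sigma}$.
\end{proof}

\subsection{Improving the error}
Let
\[
\LL(\theta',\Psi')=\{\Psi_0,\theta'\}+\{\Psi',\theta_0\}+\Lambda^\gamma\theta' .
\]

\begin{proposition}[\bf An approximate inverse]\label{p:step}
Let $m\ge m_0$ and $F\in\FF^m$. There are $\theta'\in S^{m-\delta,n}\cap S^{b,-\gamma}$ and $\Psi'\in S^{m-\delta+1,1}$ such that $\Delta\Psi'=\theta'_x$ and
\[
\LL(\theta',\Psi')-F\in\FF^{m+3\delta}+C^\infty .
\]
\end{proposition}

\begin{proof}
Choose $m-\delta<m''<m'<m$, with $m'$ and $m''$ outside the countable set $\mathcal E\cup\NN\cup(\gamma+\ZZ)$. We will use the inclusions
\begin{equation}\label{incl}
S^{\mu-\gamma,-2\gamma}\subset S^{\mu+b-1,-\gamma}\cap\FF^{\mu+4\delta}\qquad(\mu\in\RR).
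\end{equation}
They follow from (a), since all three classes have order $\mu-1$ in the layer and $4\delta\le b$.

First we correct in the layer. Let $v\in S^{m,n}$ be given by Lemma~\ref{l:inner}. Since $m+\eps n\ge0$, we have $v\in S^{b,-\gamma}$. By Lemma~\ref{l:darcy}, there is $\Psi^v\in S^{m'+1,1}$ with $\Delta\Psi^v=v_x$. Let $\Pi$ be the polynomial given by Lemma~\ref{l:diss} for $v\in S^{m',n}$, and put $F_1=F-\LL(v,\Psi^v)+\Pi$. We claim that
\[
F_1\in S^{m'+b-1,-\gamma}.
\]
In $\{|z|\ge|x|/4\}$ the second index plays no role, and the claim is clear. In $\{|z|\le|x|/4\}$ we write
\[
-F_1=\big(\{zU,v\}+|D_z|^\gamma v-F\big)+\{\Psi_0-zU,v\}+\big(\Lambda^\gamma v-\Pi-|D_z|^\gamma v\big)+\{\Psi^v,\theta_0\}.
\]
By Lemma~\ref{l:inner}, \eqref{psi2}, Lemma~\ref{l:diss}, and \eqref{br0}, the four terms obey the bounds of
\[
S^{m-\gamma,0},\qquad S^{m+b-1,-\gamma},\qquad S^{m'-\gamma,-2\gamma},\qquad S^{m'+b-1,-\gamma},
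\]
respectively. The claim follows from (a) and \eqref{incl}.

Next we correct away from the layer. Proposition~\ref{p:outer}, applied to $F_1$, gives $\eta\in\dot S^{m'',-\gamma}$ and $\Psi\in\dot S^{m''+1,1}$. Let $\Psi^\sharp$ be as in Lemma~\ref{l:smooth}. The function
\[
F_2=\{\Psi_0,\chi\eta\}+\{\Psi^\sharp,\theta_0\}-F_1
\]
belongs to $S^{m''+b-1,-\gamma}$. Outside the layer it equals $\{\Psi_0-\bar\Psi,\eta\}+\{\Psi^\sharp-\Psi,\bar\eta\}$. By \eqref{psi1} and Lemma~\ref{l:smooth}, it obeys the bounds of $S^{m''+4\delta+b-1,-\gamma}$ there. Hence $F_2\in\FF^{m''+4\delta}$ by (d). By Lemma~\ref{l:diss} and \eqref{incl}, also $\Lambda^\gamma(\chi\eta)\in\FF^{m''+4\delta}+C^\infty$.

Since $m''>m-\delta>b$, the pair $\theta'=v+\chi\eta$, $\Psi'=\Psi^v+\Psi^\sharp$ has all the required properties.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
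\emph{Step 1: iteration.} Let $m_j=m_0+2j\delta$. We construct $\theta_{j+1}=\theta_j+\theta_j'$ and $\Psi_{j+1}=\Psi_j+\Psi_j'$ so that
\[
\mathcal R(\theta_j,\Psi_j)\in\FF^{m_j}+C^\infty .
\]
For $j=0$ this is Lemma~\ref{l:first}. If it holds for $j$, let $-F$ be the part of the error in $\FF^{m_j}$, and let $(\theta_j',\Psi_j')$ be given by Proposition~\ref{p:step}. Then
\[
\mathcal R(\theta_{j+1},\Psi_{j+1})=\mathcal R(\theta_j,\Psi_j)+\LL(\theta_j',\Psi_j')+\{\Psi_{j+1}-\Psi_0,\theta_j'\}+\{\Psi_j',\theta_j-\theta_0\}.
\]
By (b), the last two terms lie in $S^{m_j+m_0-2\delta-1,\,n}=\FF^{m_j+2\delta}$. This closes the induction.

\emph{Step 2: summation.} Let $\zeta$ be a smooth cutoff equal to $1$ near $0$. Choose $r_j\to0$ so fast that the first $j$ seminorms of $\zeta(r/r_j)\theta_j'$ in $S^{m_j-2\delta,n}$, and of $\zeta(r/r_j)\Psi_j'$ in $S^{m_j-2\delta+1,1}$, are at most $2^{-j}$. Put
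\[
\theta=\theta_0+\sum_j\zeta(r/r_j)\theta_j',\qquad\Psi=\Psi_0+\sum_j\zeta(r/r_j)\Psi_j' .
\]
For every $j$ we have $\theta-\theta_j\in S^{m_j-2\delta,n}$ and $\Psi-\Psi_j\in S^{m_j-2\delta+1,1}$. By (b) and Lemma~\ref{l:diss}, it follows that
\[
\mathcal R(\theta,\Psi)\in S^{m,-2}+C^\infty,\qquad\Delta\Psi-\theta_x\in S^{m,-2}\qquad\text{for every }m .
\]
For large $m$, the elements of $S^{m,-2}$ have as many continuous derivatives as we wish, all vanishing at the origin. So $\mathcal R(\theta,\Psi)$ extends smoothly across the origin, and $\Delta\Psi-\theta_x$ is smooth and flat there.

The first conclusion survives the addition of smooth flat functions to $\theta$ or $\Psi$, because the derivatives of $\theta$ and $\Psi$ grow at most polynomially in $1/r$. We use this freedom in the next two steps.

\emph{Step 3: localization.} Multiply $\theta$ and $\Psi$ by a radial cutoff supported in $B_{r_0}$, with $r_0<R/4$ small. Then $e=\Delta\Psi-\theta_x$ belongs to $C_c^\infty(\RR^2)$, is odd in both variables, and is flat at the origin. Let $e_\infty(z)=\int_0^\infty e\dd x$, which is odd in $z$.

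Adding to $\theta$ a function $\varphi\in C_c^\infty(B_{r_0}\setminus\{0\})$ changes $e_\infty$ by $\varphi(0,\cdot)$, so we may assume that $\int ze_\infty\dd z=0$. Then $e_\infty=-\Gamma''$ for an odd function $\Gamma\in C_c^\infty(-r_0,r_0)$. Add $\beta(x)\Gamma(z)$ to $\Psi$, where $\beta$ is smooth, odd, supported in $r_0<|x|<2r_0$, and has $\int_0^\infty\beta=1$. After this change $e_\infty=0$. Hence $\int_0^xe(x',z)\dd x'$ is smooth, supported in $B_R$, and flat at the origin. Adding it to $\theta$, we get $\Delta\Psi=\theta_x$ exactly.

Define $u=(\Psi_z,-\Psi_x)$ and $f=\mathcal R(\theta,\Psi)$. Then $f$ is smooth on $\RR^2$. It equals $\Lambda^\gamma\theta$ outside $B_R$, so $f$ and its derivatives are $O(r^{-2-\gamma})$ at infinity.

\emph{Step 4: making the source flat.} If $\varphi$ is smooth, compactly supported, and flat at the origin, then adding $(\Delta\varphi,\varphi_x)$ to $(\theta,\Psi)$ preserves Darcy's law. It changes the Taylor series of $f$ by that of $\Lambda^\gamma\Delta\varphi$. For $\varphi$ supported in an annulus, the coefficients of this series are non-zero multiples of the integrals of $\varphi$ against the derivatives of $|y|^{-4-\gamma}$. These derivatives are linearly independent on any annulus, since no non-zero polynomial multiple of $|\xi|^{2+\gamma}$ is a polynomial.

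So we can choose $\varphi_j$, supported in an annulus, for which $\Lambda^\gamma\Delta\varphi_j$ has no Taylor terms of degree less than $j$ and has prescribed terms of degree $j$. Replacing $\varphi_j$ by $\rho^{\,j+2+\gamma}\varphi_j(\cdot/\rho)$ preserves these properties. For small $\rho$ it gives $\|\varphi_j\|_{C^{j+2}}\le2^{-j}$ and support in $B_{2^{-j}r_0}$. Choosing the $\varphi_j$ successively and taking $\varphi=\sum\varphi_j$, we cancel the whole Taylor series of $f$.

\emph{Step 5: properties of the solution.} We have
\[
\theta-\theta_0\in S^{b,-\gamma}\cap S^{b+3\delta,n},\qquad\Psi-\Psi_0\in S^{b+3\delta+1,1}.
\]
This gives (1). Together with \eqref{psi1} and the formulas for $\bar\eta$ and $\bar\Psi$, it also gives (3).

Next, $|\nabla\theta|\le C\ell^\gamma\omega^{-1-\gamma}$. The integral of $|\nabla\theta|^p$ over a dyadic annulus of radius $r$ is therefore at most $Cr\ell^{1-p}$. These bounds are summable when $p<1+1/(1+\eps)=(1+3\gamma)/(1+\gamma)$.

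For the velocity we have $|u|\le Cr^b$ and $|u_x|\le Cr^{b-1}$. From $\Psi_{zz}=\theta_x-\Psi_{xx}$ we get $|u_z|\le Cr^{b-1}(|z|/r)^{-\gamma}$. The increment of $u$ over a distance $d\le r/4$ is thus at most $Cr^b(d/r)^{1-\gamma}\le Cd^b$. This proves (2).

Finally, $\theta\in W^{1,1}$ and $u$ is bounded, so $u\cdot\nabla\theta$ and $\Lambda^\gamma\theta$ belong to $L^1$. The same is true of $\nabla u$. Hence the equations \eqref{steady}, which hold pointwise away from the origin, hold in distributions on $\RR^2$. The second one says that $u+\theta e_2$ is a gradient, which is \eqref{darcy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Since $\theta\in W^{1,1}\cap L^\infty$ and $u$ is bounded and divergence-free, the chain rule gives $\nabla\cdot(u\,\Phi(\theta))=\Phi'(\theta)\,u\cdot\nabla\theta$. Multiplying \eqref{ipm} by $\Phi'(\theta)$ proves the claim on $\RR^2$.

For $\TT^2$, take $R$ smaller than half of the period, and sum the translates of $\theta$, $u$, and $f$. The translates of $(\theta,u)$ have disjoint supports, so the equations still hold. The sum of the translates of $f$ is smooth, by the decay noted in Step~3. For $d\ge3$, extend this solution so that it does not depend on the additional horizontal variables.
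\end{proof}

\end{document}
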